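\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\def\d{\delta}
\def\s{\sigma}
\def\eps{\varepsilon}

\begin{document}

\title[BFGS as a regularization method]{The BFGS method is an order optimal regularization method for nonlinear inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the classical BFGS method for the functional $\frac12\|F(x)-y^\d\|^2$, where $F(x)=y$ is an ill-posed equation in Hilbert spaces and $\|y^\d-y\|\le\d$. No penalty term, restart, damping or other safeguard is used. The step sizes may come from a Wolfe line search or from Armijo backtracking, and the iteration is stopped by the discrepancy principle with an arbitrary $\tau>1$. Under the usual range invariance condition on $F'$ we prove that, locally, the method does not break down and its output converges strongly to a solution as $\d\to0$. Under a H\"older source condition with exponent $0<\nu\le1/2$ the error has the optimal order $O(\d^{2\nu/(1+2\nu)})$ and the number of steps is $O(\d^{-1/(1+2\nu)})$, as for conjugate gradients on linear problems. For linear $F$ both estimates hold for every $\nu>0$ and every initial guess.
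\end{abstract}

\maketitle

\section{\bf Introduction}

Many inverse problems take the form of an operator equation
\begin{equation}\label{eq}
F(x)=y,
\end{equation}
where $F:D(F)\subset X\to Y$ is a Fr\'echet differentiable map between real Hilbert spaces. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner products and norms, and we fix a solution $x^\dag$ of (\ref{eq}). In place of $y$ we are given data $y^\d$ with
\begin{equation}\label{noise}
\|y^\d-y\|\le\d
\end{equation}
for a known $\d>0$. When (\ref{eq}) is ill-posed, a minimizer of
$$
f(x):=\tfrac12\|F(x)-y^\d\|^2
$$
need not exist, and if it exists it may be far from $x^\dag$. An iterative method for $f$ is therefore useful only if it can be stopped at a point close to $x^\dag$.

The BFGS method is one of the standard tools for minimizing $f$ in applications. Starting from an initial guess $x_0$ and $B_0=I$, it computes
\begin{equation}\label{bfgs1}
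g_k=F'(x_k)^*(F(x_k)-y^\d),\qquad d_k=-B_k^{-1}g_k,\qquad x_{k+1}=x_k+t_kd_k,
\end{equation}
where $t_k>0$ is found by a line search, and then updates
\begin{equation}\label{bfgs2}
B_{k+1}=B_k-\frac{B_ks_k\otimes B_ks_k}{(B_ks_k,s_k)}+\frac{z_k\otimes z_k}{(z_k,s_k)}.
\end{equation}
Here $s_k=x_{k+1}-x_k$, $z_k=g_{k+1}-g_k$ and $(p\otimes p)h=(p,h)p$. Only values and gradients of $f$ are needed; see \cite{NW06}. We suppress the dependence of the iterates on $y^\d$. The iteration is stopped by the discrepancy principle, that is, at
\begin{equation}\label{DP}
n_\d:=\min\{k\ge0:\ \|F(x_k)-y^\d\|\le\tau\d\}
\end{equation}
with a fixed $\tau>1$. The question is whether (\ref{bfgs1})--(\ref{DP}) is a regularization method and, if so, how accurate and how fast it is. As far as we know this has been open, even for linear $F$ as soon as the line search is inexact.

For several other iterations the answer is known. Hanke, Neubauer and Scherzer \cite{HNS95} proved convergence of the Landweber iteration under the tangential cone condition. Under a range invariance condition and a source condition with exponent $\nu\le1/2$ they obtained the optimal error $O(\d^{2\nu/(1+2\nu)})$ after $O(\d^{-2/(1+2\nu)})$ steps. The same accuracy is reached by Levenberg--Marquardt and inexact Newton methods \cite{H10,J10}, which treat a linearized problem in every step. For linear equations the conjugate gradient method is order optimal for all $\nu>0$ and needs $O(\d^{-1/(1+2\nu)})$ steps \cite{N86,EHN96}. This settles one case of our question, because BFGS with exact line search reproduces the conjugate gradient iterates on quadratic functionals \cite{NW06}. Nesterov's acceleration is analyzed in \cite{K21} for linear problems and in \cite{HR18} for locally convex $f$.

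The existing results on secant methods for ill-posed problems rely on additional stabilization. Kaltenbacher \cite{K98} combines Broyden's method with a mollification of the data; see also \cite{KNS08}. In \cite{MAM23,KW25} quasi-Newton updates are combined with penalty terms. The closest recent result is due to Gao, Lu and Tian \cite{GLT26}, who treat Anderson acceleration. They truncate the extrapolation so that the iterates become a summable perturbation of a Landweber iteration, and they prove convergence and, under range invariance, the rate $O(\d^{1/2})$ for $\nu=1/2$.

The optimization theory of BFGS does not answer the question either. The global results \cite{P76,BN89,JJM24,DJYZ26} require convexity, without which the method can fail \cite{D02}. Moreover, they describe the approach to the minimum of $f$, whereas we need the distance from an early iterate to a point that does not minimize $f$.

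We answer the question affirmatively for the unmodified method, under the range invariance condition used in the convergence rate results above. We prove strong convergence without source conditions, order optimal rates, and the same bound on $n_\d$ as for conjugate gradients. The proof starts from two exact identities for the update (\ref{bfgs2}). They show that the method behaves like a gradient iteration whose $k$th step has length $\|F(x_k)-y^\d\|^2/(B_k^{-1}g_k,g_k)$. We then freeze the derivative at $x^\dag$ and express all estimates through the sum of these lengths, as is done in \cite{H10,J10} with the sum of the reciprocal regularization parameters. The step sizes are controlled by a variant of the determinant argument of Powell \cite{P76} and Byrd and Nocedal \cite{BN89}. The error is split at a spectral threshold, as in the analysis of conjugate gradients \cite{N86,EHN96}.

Section 2 contains the assumptions, the main theorems and examples of admissible step size rules. In Section 3 we derive the basic identities and show that the method is well-defined. Section 4 gives an error estimate under a general smoothness condition. We deduce the rates from it in Section 5 and the convergence in Section 6.

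\section{\bf Main results}

Let $U_\rho$ be the open ball of radius $\rho$ about $x^\dag$, and put
$$
T:=F'(x^\dag),\qquad L:=\max\{1,\|T\|\},\qquad e_k:=x_k-x^\dag.
$$
Our condition on $F$ is the range invariance condition. Coefficient identification problems that satisfy it can be found in \cite{HNS95,KNS08}.

\begin{Assumption}\label{A1}
We have $U_\rho\subset D(F)$, and there is $K_0\ge0$ such that for all $x,\bar x\in U_\rho$
$$
F'(x)=R(x,\bar x)F'(\bar x),\qquad \|I-R(x,\bar x)\|\le K_0\|x-\bar x\|,
$$
with bounded linear operators $R(x,\bar x)$ on $Y$.
\end{Assumption}

A bounded linear $F$ satisfies this with $K_0=0$ and $\rho=\infty$, and we then read $K_0\rho$ as $0$. To describe the step sizes, let
$$
a_k:=-(g_k,d_k)=(B_kd_k,d_k),\qquad t_k^*:=\frac{a_k}{\|F'(x_k)d_k\|^2}.
$$
The number $t_k^*$ minimizes the linearized residual along $d_k$.

\begin{Assumption}\label{A2}
There are constants $0<c_1<1$ and $0<c_2\le1$ such that in every step $x_{k+1}\in U_\rho$ and
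\begin{align}
f(x_{k+1})&\le f(x_k)-c_1t_ka_k,\label{armijo}\\
t_k&\ge c_2\min\{1,t_k^*\}.\label{notsmall}
\end{align}
\end{Assumption}

The usual line searches have these properties, as we explain at the end of this section. For nonlinear $F$ our results are local. We require
\begin{equation}\label{small}
K_0\rho\le\kappa\qquad\mbox{and}\qquad C_*\|e_0\|<\rho,
\end{equation}
where $\kappa>0$ and $C_*\ge1$ are constants that depend only on $\tau$, $c_1$, $c_2$ and $L$. They will be fixed in the proofs. Since $\rho$ may be decreased, (\ref{small}) asks that $x_0$ be close enough to $x^\dag$.

The first theorem concerns the source condition
\begin{equation}\label{source}
x_0-x^\dag=(T^*T)^\nu\omega,\qquad\omega\in X.
\end{equation}

\begin{theorem}\label{T1}
Let $\tau>1$, and let Assumptions \ref{A1} and \ref{A2} and condition (\ref{small}) hold. Then $n_\d$ is finite, and $a_k>0$ and $(z_k,s_k)>0$ for all $k<n_\d$, so the method is well-defined. If (\ref{source}) holds with $0<\nu\le1/2$, then
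\begin{equation}\label{rates}
\|x_{n_\d}-x^\dag\|\le C\,\Omega^{1/(1+2\nu)}\d^{2\nu/(1+2\nu)},\qquad
n_\d\le C\,(\Omega/\d)^{1/(1+2\nu)},
\end{equation}
where $\Omega=(1+K_0\|\omega\|)\|\omega\|$ and $C$ depends only on $\tau$, $c_1$, $c_2$ and $L$.
\end{theorem}

The order of the error in (\ref{rates}) is the best possible under (\ref{source}), already for linear problems \cite{EHN96}. The bound on $n_\d$ is the square root of the one for the Landweber iteration. Neither $\|\omega\|$ nor $\|T\|$ has to be small.

Without a source condition we still have strong convergence. By (\ref{lin2}) below, the solutions of (\ref{eq}) in $U_\rho$ are the points of $x^\dag+{\mathcal N}(T)$ in $U_\rho$. So the hypothesis on $e_0$ in the next theorem says that $x^\dag$ is the one closest to $x_0$.

\begin{theorem}\label{T2}
Let $\tau>1$, and let Assumptions \ref{A1} and \ref{A2} and condition (\ref{small}) hold. If $x_0-x^\dag\in{\mathcal N}(T)^\perp$, then
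$$
\lim_{\d\to0}\|x_{n_\d}-x^\dag\|=0\qquad\mbox{and}\qquad\lim_{\d\to0}\d\,n_\d=0,
$$
uniformly over all data satisfying (\ref{noise}) and all step sizes satisfying Assumption \ref{A2}.
\end{theorem}

For linear equations condition (\ref{small}) is void and the method does not saturate.

\begin{theorem}\label{T3}
Let $F=T$ be bounded and linear, let $\tau>1$, and let (\ref{armijo}) and (\ref{notsmall}) hold. If (\ref{source}) holds with any $\nu>0$, then (\ref{rates}) holds with $\Omega=\|\omega\|$ and a constant $C$ depending only on $\nu$, $\tau$, $c_1$, $c_2$ and $L$.
\end{theorem}

Any bounded, self-adjoint and coercive $B_0$ can be treated by passing to the inner product $(B_0\cdot,\cdot)$ on $X$; the adjoints and source conditions then refer to that inner product. Our proofs do not cover the limited memory variant, in which old pairs $(s_k,z_k)$ are discarded. They also do not cover operators that satisfy only the tangential cone condition.

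We close this section with step size rules to which the theorems apply. The following claims are proved in Section \ref{sec:ls}, under Assumption \ref{A1} and condition (\ref{small}).

(a) \emph{Wolfe line search.} Let $c_1<c_3<1$. Choose any $t_k$ with $x_{k+1}\in U_\rho$ that satisfies (\ref{armijo}) and $(g_{k+1},d_k)\ge-c_3a_k$. Such step sizes exist, even with $|(g_{k+1},d_k)|\le c_3a_k$, and they satisfy Assumption \ref{A2} with $c_2=(1-c_3)/3$.

(b) \emph{Armijo backtracking.} Let $0<\beta<1$. Choose the largest $t_k\in\{1,\beta,\beta^2,\dots\}$ for which $x_{k+1}\in U_\rho$ and (\ref{armijo}) holds. Assumption \ref{A2} is satisfied with $c_2=\beta(1-c_1)/2$. Although $f$ need not be convex, no update has to be skipped.

(c) \emph{Unit steps.} If $F$ is linear and $\|T\|\le1$, then $t_k\equiv1$ satisfies Assumption \ref{A2} with $c_1=1/2$ and $c_2=1$.

The requirement $x_{k+1}\in U_\rho$ only excludes jumps to a different valley of $f$. It holds automatically if $f$ is defined and at most $f(x_k)$ on the segment from $x_k$ to $x_{k+1}$.

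\section{\bf Basic identities and inequalities}

We write $\Phi\lesssim\Psi$ if $\Phi\le C\Psi$. Unless stated otherwise, the positive constants $C$ and $c$ depend only on $\tau$, $c_1$, $c_2$ and $L$. We put $\gamma:=(1-1/\tau)/2$ and assume throughout that $K_0\rho\le\kappa\le\gamma/8$. If $e_0=0$ then $n_\d=0$, so we also assume $e_0\ne0$. We use the notation
$$
r_k:=F(x_k)-y^\d,\qquad\s_k:=\|r_k\|,\qquad b_k:=(z_k,s_k),
$$
$$
m_k:=\frac{\s_k^2}{a_k},\qquad u_k:=\sum_{j<k}m_j,\qquad\theta_k:=1-\frac{\s_{k+1}^2}{\s_k^2}.
$$
By (\ref{armijo}) the $\s_k$ decrease and
\begin{equation}\label{tm}
2c_1t_k\le m_k\theta_k.
\end{equation}

For $x,\bar x\in U_\rho$ and $h\in X$, Assumption \ref{A1} gives
\begin{align}
\|(F'(x)-T)h\|&\le K_0\|x-x^\dag\|\,\|Th\|,\label{lin1}\\
\|F(x)-F(\bar x)-T(x-\bar x)\|&\le K_0\max\{\|x-x^\dag\|,\|\bar x-x^\dag\|\}\,\|T(x-\bar x)\|,\label{lin2}\\
\|(F'(x)-F'(\bar x))h\|&\le\tfrac98K_0\|x-\bar x\|\,\|Th\|.\label{lin3}
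\end{align}
In particular $f$ is continuously differentiable on $U_\rho$, and
\begin{equation}\label{equiv}
\tfrac12\|Th\|^2\le\|F'(x)h\|^2\le2\|Th\|^2,\qquad\|T(x-\bar x)\|\le2\|F(x)-F(\bar x)\|.
\end{equation}

Suppose that $x_j\in U_\rho$ and $\s_j>\tau\d$. Every $x\in U_\rho$ with $\|F(x)-y^\d\|\le\s_j$, and in particular $x=x^\dag$, then satisfies
\begin{equation}\label{upper}
\|T(x_j-x)\|\le4\s_j,\qquad|(g_j,x_j-x)|\le8\s_j^2.
\end{equation}
By (\ref{lin1}) and (\ref{lin2}) we have $\|F'(x_j)e_j-r_j\|\le\d+2\kappa\|Te_j\|\le(1/\tau+8\kappa)\s_j$. Hence
\begin{equation}\label{lower}
(g_j,e_j)\ge\gamma\s_j^2,
\end{equation}
and $g_j\ne0$. Finally, if $\s_0>\tau\d$, then $(1-1/\tau)\s_0\le\|F(x_0)-y\|$ and so $\s_0\lesssim\|e_0\|$.

\subsection{Two identities}

Since $B_js_j=-t_jg_j$, the update (\ref{bfgs2}) can be written as
\begin{equation}\label{update}
B_{j+1}=B_j-\frac{g_j\otimes g_j}{a_j}+\frac{z_j\otimes z_j}{b_j}.
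\end{equation}
With $B_j[h]:=(B_jh,h)$ it also reads
\begin{equation}\label{form}
B_{j+1}[h]=\min_{\lambda\in\mathbb R}B_j[h-\lambda s_j]+\frac{(z_j,h)^2}{b_j}.
\end{equation}
Thus $B_{j+1}$ is positive definite if $B_j$ is and $b_j>0$. It then has a bounded inverse, because $B_{j+1}-I$ has finite rank.

\begin{lemma}\label{L1}
Let $a_j>0$ and $b_j>0$ for $j<n$. Then for every $x\in X$
\begin{align}
B_n(x_n-x)&=x_0-x-\sum_{j<n}\frac{(g_j,x_j-x)}{a_j}\,g_j+\sum_{j<n}\frac{(z_j,x_{j+1}-x)}{b_j}\,z_j,\label{id1}\\
B_n[x_n-x]&=\|x_0-x\|^2-\sum_{j<n}\frac{(g_j,x_j-x)^2}{a_j}+\sum_{j<n}\frac{(z_j,x_{j+1}-x)^2}{b_j}.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Put $h_j=x_j-x$. Then $B_jh_{j+1}=B_jh_j-t_jg_j$ and $(g_j,h_{j+1})=(g_j,h_j)-t_ja_j$. So (\ref{update}) gives
$$
B_{j+1}h_{j+1}=B_jh_j-\frac{(g_j,h_j)}{a_j}g_j+\frac{(z_j,h_{j+1})}{b_j}z_j.
$$
We take the inner product with $h_{j+1}$ and use $(B_jh_j,h_{j+1})=B_j[h_j]-t_j(g_j,h_j)$. The terms containing $t_j$ cancel, and
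$$
B_{j+1}[h_{j+1}]=B_j[h_j]-\frac{(g_j,h_j)^2}{a_j}+\frac{(z_j,h_{j+1})^2}{b_j}.
$$
Summation over $j$ yields both identities.
\end{proof}

\subsection{The step sizes are not small on average}

We will show by induction that all steps before termination satisfy
\begin{equation}\label{curv}
b_j\ge\tfrac12\|Ts_j\|^2\qquad\mbox{and}\qquad(z_j,h)^2\le8b_j\|Th\|^2\quad\mbox{for all }h\in X.
\end{equation}
Note that $a_j=-(r_j,F'(x_j)d_j)>0$ implies $Ts_j\ne0$.

\begin{lemma}\label{L2}
Suppose that the steps $j<n$ satisfy $a_j>0$, (\ref{curv}) and Assumption \ref{A2}. Then for all $v_0\ge v_1\ge\dots\ge v_{n-1}\ge0$
\begin{equation}\label{avg}
\sum_{j<n}v_j\lesssim\sum_{j<n}v_j\sqrt{m_j\theta_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\ge1$ and $V=\operatorname{span}\{g_0,\dots,g_n\}$, so that $\dim V\le2n$. For $j\le n$ the range of $B_j-I$ lies in $V$, and hence $s_j\in V$ for $j<n$. We regard $B_j[h]$ and $A[h]:=\|Th\|^2$ as quadratic forms on $V$, with determinants taken in an orthonormal basis, and we set
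$$
\Delta_j:=\det(B_j+A)/\det B_j.
$$

Fix $j<n$ and write $s=s_j$. For a positive semidefinite form $Q$ with $Q[s]>0$, let $Q'[h]:=\min_\lambda Q[h-\lambda s]$, viewed as a form on $V\cap s^\perp$. This is a Schur complement, so
$$
\det Q=\|s\|^{-2}Q[s]\det Q'.
$$
By (\ref{form}) we have $B_{j+1}[s]=b_j$ and $B_{j+1}'=B_j'$. Therefore $\det B_{j+1}/\det B_j=b_j/B_j[s]$.

Next let $\Pi h:=h-\|Ts\|^{-2}(Th,Ts)s$, so that $A[\Pi h]=A'[h]$. By (\ref{form}),
$$
(B_{j+1}+A)'[h]\le(B_{j+1}+A)[\Pi h]=B_j'[h]+A'[h]+\frac{(z_j,\Pi h)^2}{b_j}.
$$
The last term is a form of rank at most one, and it is at most $8A'[h]$ by (\ref{curv}). Since also $B_j'+A'\le(B_j+A)'$, we obtain
$$
\det(B_{j+1}+A)'\le9\det(B_j'+A')\le9\det(B_j+A)'.
$$
Using (\ref{curv}), (\ref{equiv}) and (\ref{notsmall}) we conclude that
$$
\frac{\Delta_{j+1}}{\Delta_j}\le9\,\frac{b_j+\|Ts\|^2}{B_j[s]+\|Ts\|^2}\cdot\frac{B_j[s]}{b_j}
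\le\frac{27a_j}{a_j+\|Td_j\|^2}\le54\min\{1,t_j^*\}\le\frac{54}{c_2}t_j.
$$

Now $\Delta_n\ge1$ and $\Delta_0\le(1+L^2)^{2n}$, so $\prod_{j<n}t_j\ge c^n$. By (\ref{tm}) and the inequality of arithmetic and geometric means, $\sum_{j<n}\sqrt{m_j\theta_j}\ge cn$. The same holds with every smaller $n$, and summation by parts gives (\ref{avg}).
\end{proof}

\subsection{The method is well-defined}

\begin{proposition}\label{P1}
There is a constant $C_*\ge1$, depending only on $\tau$, $c_1$, $c_2$ and $L$, with the following property. Let (\ref{small}) hold, let the steps $j<n$ satisfy Assumption \ref{A2}, and let $\s_j>\tau\d$ for $j\le n$. Then (\ref{curv}) holds for $j<n$, $B_n$ is positive definite, $a_n>0$, and:
\begin{enumerate}
\item[(i)] $\sum_{j\le n}m_j\s_j^2\lesssim\|e_0\|^2$ and $\sum_{j<n}\s_j^2\lesssim\|e_0\|^2$.
\item[(ii)] If $x=x_n+td_n\in U_\rho$ with $t\ge0$ and $f(x)\le f(x_n)$, then $\|x-x^\dag\|\le C_*\|e_0\|$.
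\item[(iii)] If $x=x_n+s\in U_\rho$ with $s=td_n$, $t>0$, then $z:=\nabla f(x)-g_n$ satisfies
$$
|(z,h)-(Ts,Th)|\le\tfrac12\|Ts\|\,\|Th\|\qquad\mbox{for all }h\in X.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$. Statement (iii) for the indices $j<n$ implies (\ref{curv}) for these indices. Hence $B_n$ is positive definite, and $a_n>0$ because $g_n\ne0$.

(i) The Cauchy--Schwarz inequality for the form $B_n$ gives $(g_n,e_n)^2\le a_nB_n[e_n]$. For $j<n$, (\ref{curv}) and (\ref{upper}) give $(z_j,e_{j+1})^2/b_j\le128\s_j^2$. We apply (\ref{id2}) with $x=x^\dag$ at the indices $i$ and $n$ and subtract. In view of (\ref{lower}) this yields
\begin{equation}\label{tail}
\gamma^2\sum_{j=i}^nm_j\s_j^2\le B_i[e_i]+128\sum_{j=i}^{n-1}\s_j^2,\qquad0\le i\le n.
\end{equation}
Let $S=\sum_{j\le n}m_j\s_j^2$. Lemma \ref{L2} with $v_j=\s_j^2$ shows that
$$
\sum_{j<n}\s_j^2\lesssim S^{1/2}\Big(\sum_{j<n}\theta_j\s_j^2\Big)^{1/2}\le S^{1/2}\s_0\lesssim S^{1/2}\|e_0\|.
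$$
Inserting this into (\ref{tail}) with $i=0$ gives $S\lesssim\|e_0\|^2$, and (i) follows.

(ii) We have $B_n[x_n-x]=t^2a_n=(g_n,x_n-x)^2/a_n$. So (\ref{id2}) and (\ref{upper}) imply
$$
\|x_0-x\|^2\le\sum_{j\le n}\frac{(g_j,x_j-x)^2}{a_j}\le64S\lesssim\|e_0\|^2.
$$

(iii) By (\ref{update}) we have $B_n\ge I-\sum_{j<n}g_j\otimes g_j/a_j$. Since $B_n[d_n]=(g_n,d_n)^2/a_n$, it follows that
$$
\|d_n\|^2\le\sum_{j\le n}\frac{(g_j,d_n)^2}{a_j}\le2u_{n+1}\|Td_n\|^2.
$$
Moreover $u_{n+1}\s_n^2\le S$. Hence $\s_n\|d_n\|\lesssim\|e_0\|\,\|Td_n\|$. The constants obtained so far depend neither on $n$ nor on $C_*$. We choose $C_*$ so large that (ii) holds and $\s_n\|d_n\|\le C_*\|e_0\|\,\|Td_n\|$. Then (\ref{small}) gives $K_0\s_n\|s\|\le\frac18\|Ts\|$. Now write
$$
(z,h)=\big(F(x)-F(x_n),F'(x)h\big)+\big(r_n,(F'(x)-F'(x_n))h\big).
$$
By (\ref{lin1}) and (\ref{lin2}), the first term differs from $(Ts,Th)$ by at most $\frac{17}{64}\|Ts\|\|Th\|$. By (\ref{lin3}), the second is at most $\frac9{64}\|Ts\|\|Th\|$ in modulus. This proves (iii).
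\end{proof}

By (i) we have $n\tau^2\d^2\lesssim\|e_0\|^2$ as long as the iteration has not stopped, so $n_\d$ is finite. By (iii) and (ii), the inequalities (\ref{curv}) hold for all $j<n_\d$ and $\|e_j\|\le C_*\|e_0\|$ for all $j\le n_\d$. This proves the first assertion of Theorem \ref{T1}.

\subsection{Verification of the step size rules}\label{sec:ls}

Suppose that the steps before the $k$th satisfy Assumption \ref{A2} and that the iteration has not stopped at $x_k$. Put $x(t)=x_k+td_k$. By Proposition \ref{P1}(ii), the ray cannot leave the closed ball of radius $C_*\|e_0\|<\rho$ while $f(x(t))\le f(x_k)$. This proves the last claim of Section 2. It also shows that there is a first $\bar t>0$ with
$$
f(x(\bar t))=f(x_k)-c_1\bar ta_k,
$$
and that for $0<t\le\bar t$ the point $x(t)$ lies in $U_\rho$ and satisfies the Armijo condition. By Proposition \ref{P1}(iii) and (\ref{equiv}),
\begin{equation}\label{slope}
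(\nabla f(x(t)),d_k)\le-a_k+3ta_k/t_k^*\qquad\mbox{whenever }t>0,\ x(t)\in U_\rho.
\end{equation}

The mean value theorem gives $t\in(0,\bar t)$ with $(\nabla f(x(t)),d_k)=-c_1a_k$, so the step sizes in (a) exist. By (\ref{slope}) each of them is at least $(1-c_3)t_k^*/3$. Integrating (\ref{slope}) over $(0,\bar t)$ gives $\bar t\ge\frac23(1-c_1)t_k^*$. Backtracking returns $t_k\ge\min\{1,\beta\bar t\}$, which proves (b).

If $F$ is linear, then $z_j=T^*Ts_j$ and $b_j=\|Ts_j\|^2$. Induction based on (\ref{form}) gives $B_j[h]\ge L^{-2}\|Th\|^2$ for all $h$. Hence
\begin{equation}\label{tlin}
t_j^*\ge L^{-2}\qquad\mbox{for linear }F.
\end{equation}
For $L=1$ we get $f(x_k+d_k)=f(x_k)-a_k+a_k/(2t_k^*)\le f(x_k)-a_k/2$, which proves (c).

\section{\bf A general error estimate}

In this section the hypotheses of Proposition \ref{P1} are in force, and $n_\d\ge1$ unless stated otherwise. We regard $u_k$ as the time at which the iteration reaches $x_k$. Put $u_*:=u_{n_\d}$ and, for $u\ge0$,
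$$
k(u):=\max\{k\le n_\d:u_k\le u\},\qquad e(u):=e_{k(u)},\qquad\s(u):=\s_{k(u)}.
$$
Thus $\s(u)>\tau\d$ for $u<u_*$, while $\s(u)\le\tau\d$ and $e(u)=e_{n_\d}$ for $u\ge u_*$. Proposition \ref{P1} and $\s_0\lesssim\|e_0\|$ give
\begin{equation}\label{apriori}
\|e(u)\|\lesssim\|e_0\|,\qquad\s(u)\lesssim\|e_0\|(1+u)^{-1/2}\qquad\mbox{for }u<u_*.
\end{equation}

Let $E_\lambda$ be the spectral projection of $T^*T$ for the interval $[0,\lambda]$. The smoothness of $e_0$ is measured by
$$
\eta(u):=\|E_{1/u}e_0\|,\qquad u>0.
$$
The effect of the nonlinearity is measured by
$$
J(u):=\sum_{j<k(u)}\big(1+K_0\|e_j\|m_j\big)\s_j.
$$
If $F$ is linear, everything in this section also holds with $J:=0$.

\begin{lemma}\label{L3}
For all $\Lambda\ge1$ and $u>0$,
$$
\|e(u)\|\le Ce^{C\Lambda}\Big(\eta(u/\Lambda)+\d\sqrt u+\frac{J(u)}{\sqrt u}\Big)+\sqrt{u/\Lambda}\,\|Te(u)\|.
$$
\end{lemma}

\begin{proof}
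Let $\eps=\Lambda/u$ and $P=E_\eps$. Then $\|PT^*\|=\|TP\|\le\sqrt\eps$ and $\|PT^*Th\|\le\eps\|Ph\|$. For $n\le k(u)$, the identity (\ref{id1}) with $x=x_n$ gives
\begin{equation}\label{repr}
Pe_n=Pe_0-\sum_{j<n}\frac{(g_j,x_j-x_n)}{a_j}Pg_j+\sum_{j<n}\frac{(z_j,x_{j+1}-x_n)}{b_j}Pz_j.
\end{equation}

By (\ref{upper}), the coefficients in the first sum are at most $8m_j$ in modulus. We have $g_j=T^*Te_j+T^*\zeta_j$ with
$$
\zeta_j=(R(x_j,x^\dag)^*-I)r_j+(F(x_j)-y-Te_j)+(y-y^\d).
$$
By (\ref{lin2}) and (\ref{upper}), $\|\zeta_j\|\le5K_0\|e_j\|\s_j+\d$. Hence
$$
\|Pg_j\|\le\eps\|Pe_j\|+\sqrt\eps\,(5K_0\|e_j\|\s_j+\d).
$$

In the second sum, (\ref{curv}) gives $\|Pz_j\|\le\sqrt{8\eps b_j}$. Also $\|T(x_{j+1}-x_n)\|\le4\s_j$ by (\ref{equiv}). Using (\ref{curv}) once more, we see that the $j$th term has norm at most $32\sqrt\eps\,\s_j$.

If $F$ is linear we estimate the second sum differently. In that case $\|Pz_j\|\le\eps(\|Pe_j\|+\|Pe_{j+1}\|)$. Moreover $a_j\le\s_j\|Td_j\|$, and $t_j\ge c_2L^{-2}$ by (\ref{tlin}). Therefore
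$$
\frac{|(z_j,x_{j+1}-x_n)|}{b_j}\le\frac{2\s_j}{t_j\|Td_j\|}\lesssim m_j,
$$
and this coefficient vanishes for $j=n-1$.

In both cases, with $m_{-1}:=0$, we arrive at
$$
\|Pe_n\|\le\eta(u/\Lambda)+C\sqrt\eps\,(\d u+J(u))+C\eps\sum_{j<n}(m_j+m_{j-1})\|Pe_j\|,\qquad n\le k(u).
$$
Since $\eps u_{k(u)}\le\Lambda$, the discrete Gronwall inequality bounds $\|Pe(u)\|$ by the first term in the assertion. Finally, $\|(I-P)e(u)\|\le\eps^{-1/2}\|Te(u)\|$.
\end{proof}

The next lemma goes in the opposite direction: it bounds later residuals by the present error.

\begin{lemma}\label{L4}
For $0<u<u'<u_*$,
\begin{align}
(u'-u)\,\s(u')^2&\lesssim\|e(u)\|^2+k(u')\,\s(u)^2,\label{later}\\
k(u')^2&\lesssim u'\log(\s_0/\s(u')).\label{count}
\end{align}
\end{lemma}

\begin{proof}
Let $i=k(u)$ and $n=k(u')<n_\d$. Then $\sum_{j=i}^nm_j=u_{n+1}-u_i\ge u'-u$. By (\ref{update}), (\ref{curv}) and (\ref{upper}) we have $B_i[e_i]\le\|e_i\|^2+128\,i\,\s_i^2$. So (\ref{later}) follows from (\ref{tail}).

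Lemma \ref{L2} with $v_j=1$ gives $n^2\lesssim u_n\sum_{j<n}\theta_j$. Since $\theta_j\le2\log(\s_j/\s_{j+1})$, we obtain (\ref{count}).
\end{proof}

Let $\mu>0$. We call $\varphi:(0,\infty)\to(0,\infty)$ a \emph{majorant of order $\mu$} if $\eta\le\varphi$, the function $\varphi$ is nonincreasing, and $u^\mu\varphi(u)$ is nondecreasing. Given such a function, put
$$
\psi(u):=\varphi(u)/\sqrt u,\qquad\chi(u):=\psi(u)+\d.
$$
Then
\begin{equation}\label{doubling}
(u'/u)^{1/2}\le\psi(u)/\psi(u')\le(u'/u)^{\mu+1/2}\qquad\mbox{for }u\le u'.
\end{equation}
In particular $\psi$ is continuous and there is a unique $u_\d>0$ with $\psi(u_\d)=\d$. For the rest of this section the constants may also depend on $\mu$. We note that
\begin{equation}\label{start}
\s_0\lesssim\|e_0\|=\eta(L^{-2})\lesssim\varphi(1)=\psi(1).
\end{equation}
We will compare the two numbers
$$
M:=\sup_{0<u<u_*}\frac{\s(u)}{\chi(u)},\qquad N:=\sup_{u\ge1}\frac{J(u)}{u\chi(u)}.
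$$
Both are finite, because $\s$ and $J$ are bounded and $\chi\ge\d$.

\begin{lemma}\label{L5}
For every majorant of order $\mu$ we have $M\le C_\mu(1+N)$, where $C_\mu$ depends only on $\mu$, $\tau$, $c_1$, $c_2$ and $L$.
\end{lemma}

\begin{proof}
For $u<2$ we have $\s(u)\le\s_0\lesssim\chi(u)$ by (\ref{start}) and (\ref{doubling}). Now let $u\ge1$ and $2u<u_*$. Let $\Lambda\ge1$, and denote by $C(\Lambda)$ constants that may also depend on $\Lambda$.

If $k(2u)>u/\Lambda$, then (\ref{count}) gives
$$
\s(2u)\le\s_0e^{-cu/\Lambda^2}\le C(\Lambda)\psi(1)u^{-\mu-1/2}\le C(\Lambda)\psi(u).
$$

If $k(2u)\le u/\Lambda$, then (\ref{later}) gives $\s(2u)\lesssim u^{-1/2}\|e(u)\|+\Lambda^{-1/2}\s(u)$. We apply Lemma \ref{L3} together with $\eta(u/\Lambda)\le\Lambda^\mu\varphi(u)$ and $\|Te(u)\|\le4\s(u)$. The result is
$$
\s(2u)\le C(\Lambda)(1+N)\chi(u)+C\Lambda^{-1/2}\s(u).
$$

Since $\chi(u)\le2^{\mu+1/2}\chi(2u)$, these estimates together show that
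$$
M\le C(\Lambda)(1+N)+C\Lambda^{-1/2}M
$$
with $C$ independent of $\Lambda$. It remains to take $\Lambda$ so large that $C\Lambda^{-1/2}\le1/2$.
\end{proof}

\begin{proposition}\label{P2}
Let $\varphi$ be a majorant of order $\mu$ for which $N\le N_0$. Then, with constants that also depend on $N_0$,
\begin{equation}\label{general}
\|e_{n_\d}\|\lesssim\varphi(u_\d),\qquad n_\d\lesssim\sqrt{u_\d}=\varphi(u_\d)/\d,
\end{equation}
and
\begin{equation}\label{along}
\s(u)\lesssim\psi(u)\quad\mbox{for }0<u<u_*,\qquad\|e(u)\|\lesssim\varphi(u)\quad\mbox{for }1\le u<u_*.
\end{equation}
If $n_\d=0$, then (\ref{general}) holds for every majorant.
\end{proposition}

\begin{proof}
If $n_\d=0$, then $\|Te_0\|\lesssim\d$ and $\|e_0\|\le\eta(u_\d)+\sqrt{u_\d}\|Te_0\|\lesssim\varphi(u_\d)$.

Let $n_\d\ge1$. By Lemma \ref{L5} and the stopping rule, $\s(u)\lesssim\chi(u)$ for all $u>0$. Since $\|Te(u)\|\le2(\s(u)+\d)$, Lemma \ref{L3} with $\Lambda=1$ gives
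\begin{equation}\label{echi}
\|e(u)\|\lesssim\sqrt u\,\chi(u),\qquad u\ge1.
\end{equation}

We claim that $u_*\lesssim u_\d$. From $\d<\s_0\lesssim\psi(1)$ and (\ref{doubling}) we get $u_\d\ge c$. Hence $\bar u:=\max\{1,u_\d\}$ satisfies $\bar u\lesssim u_\d$ and $\chi(\bar u)\le2\d$. Also $\s_0/\d\lesssim\psi(1)/\psi(\bar u)\le\bar u^{\mu+1/2}$, so $\log(\s_0/\d)\lesssim\bar u$. Let $\bar u<u'<u_*$. Then $\s(u')>\d$, and Lemma \ref{L4} and (\ref{echi}) yield
$$
(u'-\bar u)\,\d^2\lesssim\bar u\,\d^2+(u'\bar u)^{1/2}\d^2.
$$
This forces $u'\lesssim\bar u$ and proves the claim.

It follows that $\d\lesssim\psi(u)$ for $u<u_*$, which gives (\ref{along}). Taking $u=\max\{\bar u,u_*\}$ in (\ref{echi}), we obtain $\|e_{n_\d}\|\lesssim\d\sqrt{u_\d}=\varphi(u_\d)$.

It remains to count the steps. Put $p=1/(2\mu+1)$. By (\ref{along}), (\ref{doubling}) and the claim, $(\s(u)/\d)^p\lesssim(u_\d/u)^{1/2}$ for $u<u_*$. Hence
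$$
\sum_{j<n_\d}m_j(\s_j/\d)^p=\int_0^{u_*}(\s(u)/\d)^p\,du\lesssim u_\d.
$$
For $j\le n_\d-2$ we have $\s_{j+1}>\d$ and $\theta_j\s_j^{-p}\le2\int_{\s_{j+1}}^{\s_j}\xi^{-1-p}d\xi$. For $j=n_\d-1$ we have $\theta_j\s_j^{-p}\le\d^{-p}$. Therefore
$$
\sum_{j<n_\d}\theta_j(\d/\s_j)^p\le\frac2p+1.
$$
Lemma \ref{L2} with $v_j=1$ and the Cauchy--Schwarz inequality now give $n_\d^2\lesssim u_\d$.
\end{proof}

\section{\bf Rates of convergence: proofs of Theorems \ref{T1} and \ref{T3}}

The source condition (\ref{source}) implies $\eta(u)\le\|\omega\|u^{-\nu}$. For a majorant of the form $\varphi(u)=\Omega u^{-\nu}$ we have $u_\d=(\Omega/\d)^{2/(1+2\nu)}$, and (\ref{general}) is exactly (\ref{rates}). So we only have to bound $N$, and we may assume $n_\d\ge1$.

\subsection{Proof of Theorem \ref{T3}}

For linear $F$ we take $J=0$, so that $N=0$. Proposition \ref{P2} applies to the majorant $\varphi(u)=\|\omega\|u^{-\nu}$ of order $\nu$. \qed

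\subsection{Control of the nonlinearity}

We have $\theta_j\s_j^{1/2}\le4(\s_j^{1/2}-\s_{j+1}^{1/2})$. Thus Lemma \ref{L2} with $v_j=\s_j$ gives, for $n\le n_\d$,
$$
\sum_{j<n}\s_j\lesssim\Big(\sum_{j<n}m_j\s_j^{3/2}\Big)^{1/2}\Big(\sum_{j<n}\theta_j\s_j^{1/2}\Big)^{1/2}
\lesssim\s_0^{1/4}\Big(\sum_{j<n}m_j\s_j^{3/2}\Big)^{1/2}.
$$
With $\hat u:=\min\{u,u_*\}$ it follows that
\begin{equation}\label{Jbound}
J(u)\le K_0\int_0^{\hat u}\|e(\xi)\|\,\s(\xi)\,d\xi+C\s_0^{1/4}\Big(\int_0^{\hat u}\s(\xi)^{3/2}d\xi\Big)^{1/2}.
\end{equation}

We now fix the constant in (\ref{small}) as
$$
\kappa:=\min\{\gamma/8,\ 1/(12C_{1/3})\},
$$
where $C_{1/3}$ comes from Lemma \ref{L5}. This is legitimate, since all constants so far were derived from $K_0\rho\le\gamma/8$ and do not otherwise depend on $\kappa$.

\begin{lemma}\label{L6}
For every majorant of order $1/3$ we have $N\lesssim1$.
\end{lemma}

\begin{proof}
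Let $u\ge1$. By (\ref{doubling}), $\psi(\xi)\le(u/\xi)^{5/6}\psi(u)$ for $\xi\le u$. Since $K_0\|e(\xi)\|\le\kappa$, the first term in (\ref{Jbound}) is at most
$$
\kappa M\int_0^u\chi(\xi)\,d\xi\le6\kappa Mu\chi(u).
$$
By (\ref{apriori}), the second term is at most $C\|e_0\|u^{1/8}$. By (\ref{start}) and (\ref{doubling}),
$$
\|e_0\|u^{1/8}\lesssim\psi(1)u^{1/6}\le u\psi(u).
$$
Together with Lemma \ref{L5} this gives $N\le6\kappa M+C\le\frac12(1+N)+C$. Since $N$ is finite, the lemma follows.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T1}}

If $0<\nu\le1/3$, then $\varphi(u)=\Omega u^{-\nu}$ is a majorant of order $1/3$. Lemma \ref{L6} and Proposition \ref{P2} give (\ref{rates}).

Let $1/3<\nu\le1/2$. Then $\eta(u)\le\|e_0\|\le L\|\omega\|$ for all $u$, and so $L\|\omega\|u^{-1/3}$ is a majorant of order $1/3$. We apply Lemma \ref{L6} and (\ref{along}) to this majorant, and we use (\ref{apriori}) for $u<1$. This yields
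$$
\|e(u)\|\lesssim\|\omega\|(1+u)^{-1/3},\qquad\s(u)\lesssim\|\omega\|(1+u)^{-5/6},\qquad u<u_*.
$$
Both integrals in (\ref{Jbound}) are therefore bounded independently of $u$, and
$$
J(u)\lesssim K_0\|\omega\|^2+\|\omega\|=\Omega.
$$
Now take the majorant $\varphi(u)=\Omega u^{-\nu}$, which has order $1/2$. For $u\ge1$ it satisfies $u\psi(u)=\Omega u^{1/2-\nu}\ge\Omega$. Hence $N\lesssim1$, and Proposition \ref{P2} gives (\ref{rates}). \qed

\section{\bf Convergence: proof of Theorem \ref{T2}}

The function $\eta$ is nonincreasing and bounded by $\|e_0\|$. Since $e_0\in{\mathcal N}(T)^\perp$, it tends to $0$ as $u\to\infty$. Define
$$
\varphi(u):=\sup_{0<\xi\le1}\xi^{1/3}\eta(\xi u).
$$
Then $\varphi\ge\eta$, and $\varphi$ is nonincreasing. It is positive because $\eta(u)=\|e_0\|$ for small $u$. Moreover $u^{1/3}\varphi(u)=\sup_{0<\xi\le u}\xi^{1/3}\eta(\xi)$ is nondecreasing. So $\varphi$ is a majorant of order $1/3$. It depends only on $T$ and $e_0$, and not on the data or the step sizes.

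Lemma \ref{L6} and Proposition \ref{P2} give
$$
\|x_{n_\d}-x^\dag\|+\d\,n_\d\le C\varphi(u_\d).
$$
Since $\psi$ is positive and decreasing, $u_\d\to\infty$ as $\d\to0$. For every $0<\eps<1$ we have
$$
\varphi(u)\le\max\{\eps^{1/3}\|e_0\|,\ \eta(\eps u)\},
$$
so $\varphi(u)\to0$ as $u\to\infty$. Hence $\varphi(u_\d)\to0$ as $\d\to0$, and the theorem is proved. \qed

\end{document}
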